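\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Lanczos chains without bottlenecks}
\author{Claude}
\date{Autonomous unpublished manuscript}

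\begin{document}

\begin{abstract}
The universal operator growth hypothesis predicts that the Lanczos coefficients $b_n$ of a generic quantum spin system in dimension $d\geq2$ grow linearly. Earlier lower bounds control only moments or products of the coefficients. We prove that every disorder-averaged coefficient $b_n$ is of order $n$ for any bounded, finite range, spin-$1/2$ Hamiltonian on $\Z^2$, once its couplings are perturbed by arbitrarily weak, smooth, bounded, independent noise. The same holds in all dimensions $d\geq2$ in strong random fields. For extensive observables and translation invariant laws, the bounds hold in almost every sample, with no averaging. The proof starts from a count of labelings of trees with a single peak.
\end{abstract}

\maketitle

\section{Introduction}

Repeated commutators of a Hamiltonian with a local observable generate a space in which the dynamics is a hopping model on a half-line. The hopping amplitudes $b_1,b_2,\dots$ are called Lanczos coefficients. Parker, Cao, Avdoshkin, Scaffidi and Altman \cite{PCASA} conjectured that in a generic system they grow as fast as locality permits, which means linearly if $d\geq2$. The sharp form of their hypothesis is $b_n=\alpha n+\alpha_0+o(1)$.

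Even the order of growth has been open. Informally, the question is the following. Is it true that $cn\leq b_n\leq Cn$ for all $n$, for a generic local Hamiltonian in dimension $d\geq 2$? We show that the answer in the plane is ``yes,'' if ``generic'' means that an arbitrarily small amount of independent noise has been added to the couplings. For $d\geq3$ we get the same answer in strong random fields. We do not prove that $b_n/n$ converges, and our method does not apply to Hamiltonians without noise.

The closest earlier results are these. Bouch \cite{Bouch} found a planar model whose moments grow at the maximal rate, and Cao \cite{Cao21} proved the same for quantum Ising models. Shiraishi and Tasaki \cite[App.~A.3]{ST} gave cumulative lower bounds on the Lanczos coefficients of XY and XYZ models. Such estimates allow infinitely many $b_n$ to be tiny (see Example \ref{ex}), and the lack of rigorous methods for the coefficients themselves is noted in \cite{Cao26}. To our knowledge, the bound $b_n\geq cn$ for all $n$ was not known for any spin system with bounded interactions of finite range.

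Our starting point is the method used by Burdzy and Pal \cite{BP} to count labelings of a graph with a single peak. They give the top labels to a sparse skeleton, so that the other vertices can be ordered almost freely. For us, such labelings index the non-vanishing nested commutators, and counting them bounds $b_1\cdots b_n$ from below. The passage from the product to its individual factors is the new part of the argument.

Section \ref{models} describes the models and Section \ref{prel} collects basic estimates. Peaks are counted in Section \ref{peaks}. In Section \ref{flux} we show that a small $b_n$ is a bottleneck which is incompatible with analyticity of the autocorrelation function on a large disc. Section \ref{plane} contains the main theorem, on planar systems. Strong fields are treated in Section \ref{fields} and single samples in Section \ref{sample}.

\section{Models and examples}\label{models}

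Place a spin $1/2$ at each site of $\Z^d$, $d\geq2$. A \emph{string} is a product of finitely many Pauli matrices $X_x,Y_x,Z_x$ at distinct sites, and these sites form its support. Any two strings commute or anticommute. Strings are orthonormal for $\ip{A}{A'}=\tr(A^*A')$, where $\tr$ is the normalized trace. The corresponding norm is $\|\cdot\|_2$, while $\|\cdot\|$ is the operator norm. Finite linear combinations of strings are called local operators.

We consider Hamiltonians $H=\sum_{P\in\calA}g_PP$ which satisfy two assumptions, for some $r,D\geq1$.

(A1) The elements of $\calA$ are strings whose supports are non-empty and have $\ell^\infty$-diameter at most $r$. Either $\calA$ contains all $X_x$ and $Z_xZ_y$ (Ising type), or it contains all $X_xX_y$ and $Z_xZ_y$ (XY type). Here $x,y$ run over pairs of adjacent sites.

(A2) The couplings $g_P$ are independent. Each has a density $\rho_P\in C^2(\R)$ which vanishes outside $[-1,1]$ and satisfies $|\rho_P''|\leq D$.

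\begin{example}
Take any Hamiltonian with bounded couplings and range $r$, scaled so that its coefficients in the basis of strings lie in $[-1/2,1/2]$. Let $\calA$ consist of all strings of diameter at most $r$ other than the identity. Add $\delta\xi_P$ to the coefficient of each $P\in\calA$, where $0<\delta\leq1/2$ and the $\xi_P$ are i.i.d.\ with a $C^2(\R)$ density supported in $[-1,1]$. Then (A1) and (A2) hold, however small $\delta$ is. The transverse field Ising model and the XYZ model with independent, smoothly distributed, bounded couplings are also covered.
\end{example}

An \emph{observable} is a non-random, Hermitian, local operator $O$ with $\|O\|_2=1$ which is not a multiple of the identity. We write $w=|\supp O|$. Let $\calL A=[H,A]$, which is a finite sum for local $A$. Set $O_0=O$, $O_{-1}=0$, $b_0=0$ and
\[
b_nO_n=\calL O_{n-1}-b_{n-1}O_{n-2},\qquad n\geq1,
\]
where $b_n>0$ is chosen so that $\E\|O_n\|_2^2=1$. We will see that the recursion never stops. The $b_n$ are determined by the averaged moments $\E\ip{O}{\calL^kO}$. This is the convention used for disordered systems in \cite{PCASA}. The average will be removed in Section \ref{sample}.

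Averaging over bounded noise cannot create linear growth by itself. In dimension one, the moment bound in \cite[App.~F]{PCASA} holds for each sample and gives $b_1\cdots b_n\leq(Cn/\log n)^n$.

The next example shows why estimates of moments or products do not answer our question.

\begin{example}\label{ex}
Let $b_n=1$ if $n$ is a power of $2$, and $b_n=n$ otherwise. Then $b_1\cdots b_n\geq n!\exp(-O(\log^2n))$. The $2n$-th moment of the corresponding Jacobi matrix lies between $(b_1\cdots b_n)^2$ and $(2n)^{2n}$. So products and moments grow at the maximal rate, although $\liminf b_n=1$.
\end{example}

\section{Preliminaries}\label{prel}

Constants $c,C$ depend only on $d,r,D$, unless a subscript shows further dependence. Fix $\Delta=\Delta(d,r)\geq 1$ which bounds the size of the support of a string in $\calA$, the number of strings in $\calA$ containing a given site, and the number of strings in $\calA$ meeting a given one. Let $B=2\Delta^2$. For $I\subset\calA$, put $H_I=\sum_{P\in I}g_PP$ and $\calL_I=[H_I,\cdot\,]$. For finite $I$, we write $\tau^I_t=\exp(it\calL_I)$.

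The following upper bound is of a standard kind.

\begin{lemma}\label{upper}
Suppose that $\|O\|_2=1$ and every string in $O$ has at most $w$ sites. Then $\|\calL_I^kO\|_2\leq B^k(k+w)!/w!$ for all $I$ and $k$, and
\begin{equation}\label{up}
b_n\leq B(n+w).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal V_j$ be the span of strings with at most $j$ sites. The operator $\calL_I$ maps $\mathcal V_j$ into $\mathcal V_{j+\Delta}$. Its matrix in the basis of strings is Hermitian. The column of a string $Q$ has at most $\Delta|\supp Q|$ non-zero entries, each of modulus at most 2. Hence the compression of $\calL_I$ to $\mathcal V_j$ has norm at most $2\Delta j$. This gives the first claim. The second one follows because $b_n=\E\ip{O_n}{\calL O_{n-1}}$ and $O_{n-1},O_n\in\mathcal V_{w+\Delta n}$.
\end{proof}

For finite $I$, define a probability measure $\mu_I$ by $\int f\,d\mu_I=\E\ip{O}{f(\calL_I)O}$. It is symmetric, since its odd moments vanish by cyclicity of the trace. Each moment is eventually constant as $I\uparrow\calA$, and Lemma \ref{upper} shows that the limiting moment problem is determinate. So $\mu_I$ converges, weakly and with all moments, to a symmetric measure $\mu$. The orthonormal polynomials of $\mu$ satisfy $O_n=p_n(\calL)O$ and
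\[
\omega p_n(\omega)=b_{n+1}p_{n+1}(\omega)+b_np_{n-1}(\omega).
\]
Recall that $b_1\cdots b_np_n$ is the monic polynomial of degree $n$ with the smallest norm in $L^2(\mu)$. The zeros of $p_n$ are eigenvalues of the $n\times n$ Jacobi matrix, so their moduli are at most $2\max_{j<n}b_j$.

For a vertex $v$ of a rooted tree, let $\n(v)$ be the number of its descendants, $v$ included. A labeling of a tree with $n$ vertices is a bijection onto $\{1,\dots,n\}$, and a peak is a local maximum. The root is the only peak if and only if every other vertex has a smaller label than its parent. By the hook formula (see \cite[(6.1)]{BP}), the number of such labelings is
\begin{equation}\label{hook}
n!\Big/\prod_v\n(v).
\end{equation}

\section{Single peaks}\label{peaks}

We will now bound the products $b_1\cdots b_n$ from below.

\begin{remark}
The proof of \cite[Thm.~4.2]{BP} uses one sparse grid as a skeleton. We use a grid at every dyadic scale, which yields $n!/C^n$ labelings. Lattice trees with this many labelings were first constructed by Bouch \cite{Bouch}, and Tasaki \cite{Tasaki} showed that they exist in every size. We give a short construction because we need a root on the boundary and many leaves. The conversion of lattice trees into commutators follows ideas of \cite{Bouch,Cao21,ST}.
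\end{remark}

\begin{lemma}\label{dyadic}
Let $m\geq1$ and $N=4^m$. The square $\{0,\dots,2^m-1\}^2$ has a spanning tree, rooted at the origin, with $\prod_v\n(v)\leq4^{5N}$. The $N/4$ points with both coordinates odd are leaves of this tree.
\end{lemma}

\begin{proof}
Let $\nu(i)$ be the exponent of 2 in $i$, with $\nu(0)=\infty$. Let the parent of $(i,j)\neq(0,0)$ be $(i,j-1)$ if $\nu(i)\geq\nu(j)$, and $(i-1,j)$ otherwise. Call $\max(\nu(i),\nu(j))$ the level of $(i,j)$. The level of a parent is at least that of its child.

Suppose that $v$ has level $h<\infty$. Its descendants form a connected set which avoids all lines on which a coordinate is divisible by $2^{h+1}$. Thus $\n(v)\leq(2^{h+1}-1)^2$, and $v$ is a leaf if $h=0$. There are at most $N2^{-h}$ vertices of level $h$, and fewer than $2^{m+1}$ vertices on the axes. Hence
\[
\sum_v\log_4\n(v)\leq N\sum_{h\geq0}(h+1)2^{-h}+m2^{m+1}\leq5N.\qedhere
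\]
\end{proof}

\begin{definition}
A \emph{tree over} a string $Q$ is a rooted tree $\calT$ with a string $P_v\in\calA$ at each vertex, such that (i) $P_u$ and $P_v$ anticommute if and only if $u$ and $v$ are adjacent, and (ii) $P_v$ anticommutes with $Q$ if and only if $v$ is the root. A string may occur at several vertices. The number of its occurrences is its multiplicity $k_P$.
\end{definition}

\begin{lemma}\label{trees}
Let $Q$ be a string other than the identity. Let $k\geq1$ for the Ising type, and $k=1$ for the XY type. For every $n\geq1$ there is a tree over $Q$ with $n$ vertices, multiplicities at most $k$, and $\prod_v\n(v)\leq C_k^n$. For the Ising type, all but at most $4+16n/k$ of its vertices carry strings of the form $X_x$.
\end{lemma}

\begin{proof}
Choose the least $m\geq1$ such that $N=4^m\geq4n/k$. Then $N\leq4+16n/k$. Let $x$ be a site of $\supp Q$ with the largest first coordinate. Place the tree of Lemma \ref{dyadic} in the plane of the first two directions, with its root at $x+e_1$. It is disjoint from $\supp Q$. Write $v'$ for the parent of $v$, with $(x+e_1)'=x$.

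For the XY type, put $X_vX_{v'}$ or $Z_vZ_{v'}$ at $v$. The two letters alternate with the depth of $v$, starting with one which anticommutes with the factor of $Q$ at $x$.

For the Ising type, replace $v$ by a vertex carrying $Z_vZ_{v'}$ and a child of it carrying $X_v$. The former subtrees of $v$ are attached to this child. If $v$ is one of the $N/4$ leaves in Lemma \ref{dyadic}, use $k$ such children in place of one. If the factor of $Q$ at $x$ is $Z_x$, add a new root carrying $X_x$.

In both cases we get a tree over $Q$ with at least $n$ vertices. The product of its numbers $\n(\cdot)$ is at most
\[
\big((k+1)N+1\big)\big((k+1)^N4^{5N}\big)^2\leq C_k^n.
\]
Remove leaves, one at a time, until $n$ vertices remain. This does not increase the product.
\end{proof}

\begin{lemma}\label{coef}
Let $\calT$ be a tree over $Q$ with $n$ vertices and multiplicities at most $k$. Let $q_P$ be the monic orthogonal polynomial of degree $k_P$ for $\rho_P$, and let $\xi=\prod_Pq_P(g_P)$. There is an operator $R$ with $\|R\|_2=1$ such that, for every non-random local $O$ and every monic polynomial $\pi$ of degree $n$,
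\begin{equation}\label{coefeq}
\frac{|\E\ip{\xi R}{\pi(\calL)O}|}{(\E\xi^2)^{1/2}}\geq(2k^2D)^{-n}\,\frac{n!}{\prod_v\n(v)}\,|\ip{Q}{O}|.
\end{equation}
\end{lemma}

\begin{proof}
The operator $\pi(\calL)O$ is a polynomial in the couplings, of degree at most $n$. Among monomials of degree at most $n$, only $\prod_Pg_P^{k_P}$ is not orthogonal to $\xi$. Therefore
\[
\E[\xi\,\pi(\calL)O]=\frac{\E\xi^2}{\prod_Pk_P!}\sum[P_{v_n},[\dots[P_{v_1},O]\dots]],
\]
where the sum is over all orderings $v_1,\dots,v_n$ of the vertices. Expand $O$ in strings. Different strings contribute multiples of different strings, so it is enough to follow $Q$.

Give $v_j$ the label $n+1-j$, and regard $Q$ as a parent of the root, with label $n+1$. The nested commutator with $Q$ is non-zero exactly when each vertex has an odd number of neighbors with larger labels. This forces the root to be the only peak in $\calT$. Conversely, if the root is the only peak, then each vertex has exactly one such neighbor. In this case the commutator equals $2^nP_{v_n}\cdots P_{v_1}Q$. All these products contain each anticommuting pair in the same order, so they have a common value $2^nR$. By \eqref{hook}, the left side of \eqref{coefeq} equals
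\[
(\E\xi^2)^{1/2}\,\frac{2^n}{\prod_Pk_P!}\,\frac{n!}{\prod_v\n(v)}\,|\ip QO|.
\]

We have $\prod_Pk_P!\leq k^n$. By (A2), $\rho_P\leq D/2$. Let $\delta=1/(2kD)$. If $q$ is real and monic of degree $j$, $1\leq j\leq k$, then the set $\{|q|\leq\delta^j\}$ is covered by $j$ intervals of length $2\delta$. So it has probability at most $1/2$, and $(\E q(g_P)^2)^{1/2}\geq(4kD)^{-j}$. Hence $(\E\xi^2)^{1/2}\geq(4kD)^{-n}$, and \eqref{coefeq} follows.
\end{proof}

\begin{proposition}\label{product}
There is $a=a(D)>0$ such that for every observable $O$ and some $\gamma=\gamma(O)>0$,
\begin{equation}\label{prod}
b_1\cdots b_n\geq\gamma\,a^nn!,\qquad n\geq0.
\end{equation}
In particular, $\mu$ has infinite support and all $b_n$, $n\geq1$, are positive.
\end{proposition}

\begin{proof}
Choose a string $Q$, other than the identity, with $\gamma:=|\ip QO|>0$. Lemmas \ref{trees} and \ref{coef} with $k=1$, and the Cauchy--Schwarz inequality, show that every monic polynomial of degree $n$ has norm at least $\gamma a^nn!$ in $L^2(\mu)$.
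\end{proof}

\section{Flux through a bottleneck}\label{flux}

The result of this section concerns orthogonal polynomials only. Think of $p_0,\dots,p_{n-1}$ as $n$ particles on the first $n$ sites of a half-line. They can leave only through the bond of strength $b_n$, at a total rate of at most $2b_n$. We will show that about half of them must leave by a time which does not depend on $n$. The argument is a quantitative relative of Dombrowski's theorem \cite{Dom}, which says that a bounded Jacobi matrix with $\liminf b_n=0$ has no absolutely continuous spectrum.

\begin{theorem}\label{criterion}
Let $\mu$ be a symmetric probability measure whose recurrence coefficients satisfy \eqref{up} and \eqref{prod}, for some $0<a\leq B$, $\gamma>0$ and $w\geq0$. Let
\begin{equation}\label{K}
K=2B^{-1}(15B/a)^4.
\end{equation}
Suppose that for some $T>0$ and $M<\infty$,
\begin{equation}\label{deriv}
\Big|\int\omega^je^{iT\omega}\,d\mu(\omega)\Big|\leq Mj!\,K^{-j},\qquad j\geq0.
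\end{equation}
Then $\liminf_{n\to\infty}b_n/n\geq1/(4T)$.
\end{theorem}

\begin{proof}
Fix $n\geq\max(w,2)$. Let $\Pi$ be the orthogonal projection of $L^2(\mu)$ onto polynomials of degree less than $n$. Put
\[
u_{jk}(t)=\int p_jp_ke^{it\omega}d\mu,\qquad F(t)=\sum_{j,k<n}|u_{jk}(t)|^2 .
\]
Thus $F(t)$ is the squared Hilbert--Schmidt norm of $\Pi e^{it\omega}\Pi$, and $F(0)=n$.

\medskip\noindent{\it Step 1}.
We have $u_{jk}'=i(b_{j+1}u_{j+1,k}+b_ju_{j-1,k})$. When $F$ is differentiated, the sum over $j$ telescopes, and
\[
F'(t)=2b_n\re\Big(i\sum_{k<n}\overline{u_{n-1,k}}\,u_{n,k}\Big).
\]
By Bessel's inequality, $\sum_k|u_{jk}|^2\leq1$ for each $j$. So $|F'|\leq2b_n$ and
\begin{equation}\label{speed}
n-F(T)\leq2b_nT.
\end{equation}

\medskip\noindent{\it Step 2}.
For a polynomial $q=\sum_jq_j\omega^j$, let $|q|_*=\sum_j|q_j|(Bn)^j$. This norm is submultiplicative. For $k<n$, the zeros of $p_k$ have moduli at most $4Bn$, by \eqref{up}. Its leading coefficient is at most $1/(\gamma a^kk!)$, by \eqref{prod}. Hence $|p_k|_*\leq(5Bn/a)^k/(\gamma k!)$. Summing over $k<n$, we see that every unit vector $q$ in the range of $\Pi$ satisfies
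\[
|q|_*\leq\gamma^{-1}(5eB/a)^n.
\]

Let $m=\lceil n/2\rceil$. Suppose that $p$ and $q$ are such unit vectors and $p$ is divisible by $\omega^m$. Then $\bar qp=\sum_{j=m}^{2n}c_j\omega^j$. Using \eqref{deriv}, \eqref{K} and $j!\leq(2n)^j$, we get
\begin{align*}
\Big|\int\bar qp\,e^{iT\omega}d\mu\Big|
&\leq M\sum_{j=m}^{2n}|c_j|(Bn)^j\Big(\frac2{BK}\Big)^j\\
&\leq\frac M{\gamma^2}\Big(\frac{5eB}a\Big)^{2n}\Big(\frac a{15B}\Big)^{4m}
\leq\frac M{\gamma^2}\Big(\frac e3\Big)^{2n}.
\end{align*}
So $\Pi e^{iT\omega}p$ has norm at most $M\gamma^{-2}(e/3)^{2n}$. The range of $\Pi$ has an orthonormal basis in which $n-m$ elements are divisible by $\omega^m$. Computing $F(T)$ in this basis gives
\[
F(T)\leq m+nM^2\gamma^{-4}(e/3)^{4n}=n/2+O(1).
\]
The theorem follows from this and \eqref{speed}.
\end{proof}

For our models, \eqref{deriv} will be checked in the following way. Suppose that
\begin{equation}\label{disc}
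|\E\ip{O}{\exp(iz\calL_I)O}|\leq M\qquad\text{for }|z-T|\leq K,
\end{equation}
along a sequence of finite sets $I\uparrow\calA$. The function in \eqref{disc} is entire, so Cauchy's estimate gives \eqref{deriv} for $\mu_I$. Convergence of $\mu_I$, with all moments, then gives \eqref{deriv} for $\mu$.

\section{Planar systems}\label{plane}

By Proposition \ref{product}, the Fourier transform of $\mu$ is not entire. We will show that in the plane its singularities recede from the real axis as time grows. The idea is to transfer the imaginary part of time to the couplings. Near time $t$, this costs a factor $1+O(t^{-2})$ per coupling, hence a bounded factor per block of side comparable to $t$. On the other hand, each block which influences the dynamics brings a factor exponentially small in $t$.

\begin{theorem}\label{main}
Let $d=2$ and assume {\rm(A1)} and {\rm(A2)}. There is $c=c(r,D)>0$ such that for every observable $O$,
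\[
c\leq\liminf_{n\to\infty}\frac{b_n}n\leq\limsup_{n\to\infty}\frac{b_n}n\leq B.
\]
Consequently, $c_On\leq b_n\leq C_On$ for all $n\geq1$, with $c_O>0$.
\end{theorem}

\begin{remark}
Step 1 below is a version of the self-avoiding path bound of Chen and Lucas \cite{CL}. Step 2 is a version of the volume-tailed Lieb--Robinson bound of McDonough, Yin, Lucas and Zhang \cite{MYLZ}. We include proofs because we need explicit dependence on arbitrary real couplings. Step 3 is in the spirit of complex scaling \cite{AC}, and of the deformation of the disorder distribution used for random Schr\"odinger operators \cite{CFS}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be given by \eqref{K}, with $a\leq B$ taken from Proposition \ref{product}. In view of Lemma \ref{upper} and Theorem \ref{criterion}, it suffices to prove \eqref{disc} for some $T=T(r,D)$. In Steps 1 and 2, the $g_P$ are arbitrary real numbers.

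\medskip\noindent{\it Step 1}.
Let $I,J\subset\calA$ be finite and disjoint, let $P_0$ be a string, and let $u\geq0$. We claim that
\begin{equation}\label{LR}
\phi(I,J,u):=\|\tau_u^{I\cup J}P_0-\tau_u^IP_0\|\leq\sum_{k\geq1}\frac{(2u)^k}{k!}\sum|g_{P_1}\cdots g_{P_k}|.
\end{equation}
The inner sum is over sequences of distinct strings $P_1,\dots,P_k\in I\cup J$ such that $P_k\in J$ and $P_{i-1}$ anticommutes with $P_i$ for $1\leq i\leq k$.

For $P\in J$, let $J_P$ be the set of strings in $I$ which anticommute with $P$. Since $P$ commutes with $H_{I\setminus J_P}$,
\[
\|[P,\tau^I_sP_0]\|\leq\|[P,P_0]\|+2\phi(I\setminus J_P,J_P,s).
\]
Duhamel's formula now gives
\[
\phi(I,J,u)\leq\sum_{P\in J}|g_P|\int_0^u\big(\|[P,P_0]\|+2\phi(I\setminus J_P,J_P,s)\big)\,ds.
\]
We have $\phi=0$ if $J$ is empty, so \eqref{LR} follows by induction on $|I\cup J|$.

\medskip\noindent{\it Step 2}.
Let $\kappa=r(2e\Delta+1)$, $\ell=\lceil\kappa t\rceil$ and $\eta=\ell^2e^{-t}$, where $t\geq1$ is so large that $\eta\leq1$. Note that $\ell>2r$. Tile $\Z^2$ by $\ell\times\ell$ blocks. Let $\beta^+$ be the union of a block $\beta$ and its eight neighbors. Assign each string of $\calA$ to one block which meets its support. For a finite set $S$ of blocks, let $\calA(S)$ be the set of strings assigned to them, so $|\calA(S)|\leq\Delta\ell^2|S|$. Define
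\[
\Theta_S(z,g)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\exp(iz\calL_{\calA(S')})O .
\]
By inclusion and exclusion, for every finite set $\Lambda$ of blocks,
\begin{equation}\label{incl}
\exp(iz\calL_{\calA(\Lambda)})O=\sum_{S\subset\Lambda}\Theta_S(z,g).
\end{equation}
Let $S_0$ be the set of blocks $\beta$ such that $\beta^+$ meets $\supp O$. We have $|S_0|\leq9w$. In this step we prove that
\begin{equation}\label{tail}
\|\Theta_S(t,g)\|_2\leq2^{|S|}\,\eta^{(|S|-9w)/16}\prod_{P\in\calA(S)}\max(1,|g_P|).
\end{equation}

Sort the blocks of $S\setminus S_0$ by their two indices modulo 4, and let $S_*$ be the largest class. Then $|S_*|\geq(|S|-9w)/16$. The regions $\beta^+$, $\beta\in S_*$, are disjoint from $\supp O$, and no string of $\calA$ meets two of them. Fix $S'\subset S\setminus S_*$. We will estimate
\begin{equation}\label{alt}
\sum_{S''\subset S_*}(-1)^{|S_*\setminus S''|}\,\tau_t^{\calA(S'\cup S'')}O.
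\end{equation}

For $\beta\in S_*$, let $J_\beta=\calA(\{\beta\})$, and let $I_\beta$ consist of the strings in $\calA(S')$ supported in $\beta^+$. Let $I_0=\calA(S')\setminus\bigcup_\beta I_\beta$. The Hamiltonian in \eqref{alt} is $G+H_{I_0}$, where
\[
G=\sum_{\beta\in S_*}(H_{I_\beta}+s_\beta H_{J_\beta})
\]
and $s_\beta\in\{0,1\}$ is the indicator of $\beta\in S''$. The summands of $G$ act on the disjoint regions $\beta^+$. In particular, $G$ commutes with $O$. Passing to the interaction picture, we get $\tau_t^{\calA(S'\cup S'')}O=U_s(t)^*OU_s(t)$, where $U_s$ is the unitary evolution generated by the time-dependent Hamiltonian $e^{iuG}H_{I_0}e^{-iuG}$. Each string of $I_0$ meets at most one region $\beta^+$. So this Hamiltonian has the form
\begin{equation}\label{affine}
\Gamma_0(u)+\sum_{\beta\in S_*}s_\beta\Gamma_\beta(u),\qquad
\Gamma_\beta(u)=\sum_{\substack{P_0\in I_0\\P_0\text{ meets }\beta^+}}g_{P_0}\big(\tau_u^{I_\beta\cup J_\beta}P_0-\tau_u^{I_\beta}P_0\big),
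\end{equation}
where $\Gamma_0$ and the $\Gamma_\beta$ are Hermitian and do not depend on $s$.

Use \eqref{affine} to define $U_s$ for all $s\in[0,1]^{S_*}$. Then \eqref{alt} is the integral over this cube of $\big(\prod_\beta\partial_{s_\beta}\big)U_s(t)^*OU_s(t)$. By Duhamel's formula, this derivative is an integral over $(u_\beta)\in[0,t]^{S_*}$. The integrand is obtained from $O$ by unitary conjugations and one commutator with each $i\Gamma_\beta(u_\beta)$. Hence the norm of \eqref{alt} is at most
\[
\prod_{\beta\in S_*}2\int_0^t\|\Gamma_\beta(u)\|\,du.
\]

Apply \eqref{LR} to $\Gamma_\beta$. The factor corresponding to $\beta$ is bounded by a sum of terms $(2t)^j|g_{P_0}\cdots g_{P_{j-1}}|/j!$. Each term comes from a chain of $j$ distinct strings of $\calA(S)$, all meeting $\beta^+$, in which consecutive supports intersect. The string $P_{j-1}$ lies in $J_\beta$, and $P_0$ has a site outside $\beta^+$. So $j\geq\ell/r$, and there are at most $\ell^2\Delta^j$ such chains. We have
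\[
\ell^2\sum_{j\geq\ell/r}\frac{(2\Delta t)^j}{j!}\leq\ell^2e^{-\ell/r}e^{2e\Delta t}\leq\eta.
\]
Thus the factor is at most $\eta\prod\max(1,|g_P|)$, where the product is over the strings of $\calA(S)$ meeting $\beta^+$. These families of strings are disjoint for different $\beta\in S_*$. Summing over $S'$ gives \eqref{tail}.

\medskip\noindent{\it Step 3}.
Let $t\geq2K$ and $|\lambda-1|\leq K/t$. Let $\rho$ be a density as in (A2). Suppose that $f$ is entire, $|f(z)|e^{-2t|\im z|}$ is bounded, and $|f(x)|\leq\max(1,|x|)$ for real $x$. We claim that
\begin{equation}\label{rot}
\Big|\int f(\lambda x)\rho(x)\,dx\Big|\leq1+C_Kt^{-2}.
\end{equation}

The function $f(z)e^{2itz}/(z+i)$ is bounded in the upper half-plane and has modulus at most 1 on $\R$. By the Phragm\'en--Lindel\"of theorem, and the same argument in the lower half-plane, $|f(z)|\leq(1+|z|)e^{2t|\im z|}$. So $|f(\lambda x)|\leq3e^{2K}$ for $|x|\leq1$.

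Let $\Psi(\lambda)$ be the integral in \eqref{rot}, $\zeta=\lambda-1$ and $\psi=(x\rho)'$. Integration by parts gives
\[
\Psi'(1)=-\int f\psi\,dx,\qquad\Psi''(\lambda)=\lambda^{-2}\int f(\lambda x)(x^2\rho)''\,dx.
\]
Hence $|\Psi''|\leq C_K$ on our disc. Taylor's formula and the bound $|f|\leq1$ on $[-1,1]$ yield
\[
|\Psi(\lambda)|\leq\int|\rho-\zeta\psi|\,dx+C_K|\zeta|^2 .
\]
Since $\rho\geq0$ and $|\rho''|\leq D$, we have $(\rho')^2\leq2D\rho$, and so $\psi^2\leq5D\rho$. Where $\rho>0$,
\[
|\rho-\zeta\psi|\leq\frac{\rho^2+|\rho-\zeta\psi|^2}{2\rho}=\rho-\psi\re\zeta+|\zeta|^2\frac{\psi^2}{2\rho}.
\]
As $\int\psi=0$, it follows that $\int|\rho-\zeta\psi|\leq1+5D|\zeta|^2$. This proves \eqref{rot}.

\medskip\noindent{\it Step 4}.
Let $O'$ be a non-random local operator with $\|O'\|_2=1$. The function $g\mapsto\ip{O'}{\Theta_S(t,g)}$ is entire. It is bounded by $2^{|S|}\exp(2t\sum_P|\im g_P|)$, because each map $[P,\cdot\,]$ is Hermitian with norm at most 2. For real $g$ it obeys \eqref{tail}. Moreover, $\Theta_S(\lambda t,g)=\Theta_S(t,\lambda g)$.

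Apply \eqref{rot} to one coupling at a time. After each integration, both bounds persist in the remaining variables, up to constant factors, and the factor in the real bound is $1+C_Kt^{-2}$. For $|z-t|\leq K$, we obtain
\[
|\E\ip{O'}{\Theta_S(z,g)}|\leq(1+C_Kt^{-2})^{\Delta\ell^2|S|}\,2^{|S|}\,\eta^{(|S|-9w)/16}.
\]
Since $\ell\leq(\kappa+1)t$, the first factor is at most $e^{C_K'|S|}$, uniformly in $t$. But $\eta\to0$ as $t\to\infty$. So we can fix $t=T\geq 2K$, depending only on $r$ and $D$, such that
\begin{equation}\label{small}
|\E\ip{O'}{\Theta_S(z,g)}|\leq\eta^{-w}\,2^{-9|S|},\qquad|z-T|\leq K.
\end{equation}

Suppose that a connected component of $S$ misses $S_0$. Then its strings commute with $O$ and with all other strings of $\calA(S)$, so $\Theta_S=0$. Any other set $S$ with $k$ elements can be recovered from at most $9w+8k$ binary answers: ask about membership of the blocks in $S_0$, and then of the neighbors of blocks already found. So there are at most $2^{9w+8k}$ such sets. Now \eqref{incl} and \eqref{small}, with $O'=O$, give \eqref{disc} with $M=2^{9w+1}\eta^{-w}$.
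\end{proof}

\section{Strong fields}\label{fields}

The proof of Theorem \ref{main} breaks down for $d\geq3$. A block then contains about $t^d$ couplings, and the cost $\exp(C_Kt^{d-2})$ is no longer beaten by $\eta^{1/16}$. We believe that the theorem remains true, but we can prove it only when the fields dominate the other couplings.

\begin{theorem}\label{strong}
Let $d\geq2$. Assume {\rm(A1)}, with $\calA$ of Ising type, and {\rm(A2)}. Write $h_x=g_{X_x}$ and suppose that the densities of the $h_x$ are smooth, with
\begin{equation}\label{gevrey}
|\rho^{(j)}|\leq D^{j+1}(j!)^2,\qquad j\geq0.
\end{equation}
Replace $H$ by $\sum_xh_xX_x+\eps V$, where $V$ is the sum of $g_PP$ over all other $P\in\calA$. There are $\eps_0,c>0$, depending only on $d,r,D$, such that for $0<\eps\leq\eps_0$ and every observable $O$, all $b_n$ are positive and
\[
c\,\eps\leq\liminf_{n\to\infty}\frac{b_n}n\leq\limsup_{n\to\infty}\frac{b_n}n\leq B.
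\]
\end{theorem}

Condition \eqref{gevrey} holds, for some $D$, for the density proportional to $\exp(-1/(1-x^2))$ on $(-1,1)$.

\begin{proof}
\noindent{\it Step 1}.
Lemma \ref{upper} is unchanged for $\eps\leq1$. Take $k=160$ in Lemma \ref{trees}. In Lemma \ref{coef}, every vertex which does not carry a string $X_x$ now contributes an extra factor $\eps$. There are at most $4+n/10$ such vertices. Hence \eqref{prod} holds with $a=c\,\eps^{1/10}$ and $\gamma=\eps^4|\ip QO|$. The radius in \eqref{K} is therefore $K=C\eps^{-2/5}$.

\medskip\noindent{\it Step 2}.
Integrating by parts $j$ times and using \eqref{gevrey}, we get
\[
|\E e^{i\zeta h_x}|\leq2D^{j+1}(j!)^2|\zeta|^{-j}e^{|\im\zeta|}
\]
for complex $\zeta\neq0$. With $j=\lfloor(|\zeta|/(eD))^{1/2}\rfloor$, the right side is at most $2eD\exp\big(|\im\zeta|-(|\zeta|/(eD))^{1/2}\big)$. Since $|\theta|\leq|\theta|^{1/2}$ for $\theta\in[-1,1]$, it follows that
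\begin{equation}\label{dephase}
|\E e^{2iz\theta h_x}|\leq2eD\qquad\text{if }\theta\in[-1,1]\text{ and }|\im z|^2\leq\frac{|z|}{2eD}.
\end{equation}

\medskip\noindent{\it Step 3}.
Work in a finite volume. Let $\calL_0$ and $\calL_1$ be the commutators with $\sum_xh_xX_x$ and $V$. The Dyson series reads
\[
e^{iz\calL}=\sum_{k\geq0}(i\eps z)^k\int e^{izu_k\calL_0}\calL_1\cdots\calL_1e^{izu_0\calL_0}\,du,
\]
where $u$ runs over the simplex $\{u_i\geq0,\ \sum_{i=0}^ku_i=1\}$, of volume $1/k!$. Use the orthonormal basis of tensor products of $1$, $X$ and $(Z\pm iY)/\sqrt2$. Each basis element $U$ is an eigenvector of $\calL_0$, with eigenvalue $2\sum_{x\in\supp U}\sigma_x(U)h_x$, where $\sigma_x(U)\in\{0,\pm1\}$. For a string $P\in\calA$, the coefficients of $[P,U]$ in this basis have $\ell^1$-norm at most $2^{\Delta+1}$, and those of $O$ have $\ell^1$-norm at most $2^w$.

Expand the $k$-th term, applied to $O$, along sequences of strings $P_1,\dots,P_k$ from $V$ and basis elements $U_0,\dots,U_k$. The element $U_i$ is supported in $\supp O\cup\supp P_1\cup\dots\cup\supp P_i$, a set of at most $w+\Delta i$ sites. So there are at most $\Delta(w+\Delta i)$ relevant choices of $P_{i+1}$. The fields enter only through $\prod_x\exp(2iz\theta_xh_x)$, where $\theta_x=\sum_iu_i\sigma_x(U_i)\in[-1,1]$ is non-zero for at most $w+\Delta k$ sites. They are independent of each other and of $V$. For $z$ as in \eqref{dephase}, we get
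\[
|\E\ip{O}{e^{iz\calL}O}|\leq2^w\sum_{k\geq0}\frac{(\eps|z|)^k}{k!}(2^{\Delta+1}\Delta)^k(2eD)^{w+\Delta k}\prod_{i<k}(w+\Delta i).
\]
The last product is at most $\Delta^k2^{k+w}k!$. So there is $c_1=c_1(d,r,D)>0$ such that the series is bounded, uniformly in the volume, when $\eps|z|\leq c_1$.

Let $T=c_1/(2\eps)$. For small $\eps$ we have $K\leq T/2$ and $K^2\leq T/(4eD)$, because $K^2=C^2\eps^{-4/5}$. Then the above estimate applies on the whole disc $|z-T|\leq K$. This is \eqref{disc}, and Theorem \ref{criterion} completes the proof.
\end{proof}

\section{A single sample}\label{sample}

We finish with a version of our results for one fixed Hamiltonian. It concerns extensive observables, such as the total magnetization or a total current, with the inner product taken per unit volume.

Let $O$ be a traceless observable, let $O_x$ be its translate by $x$, and put $O^{(N)}=\sum_{x\in\{1,\dots,N\}^d}O_x$. For a given sample of the couplings, define
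\begin{equation}\label{mk}
m_k=\lim_{N\to\infty}N^{-d}\ip{O^{(N)}}{\calL^kO^{(N)}}.
\end{equation}
The number $m_0$ is not random, and it vanishes only if the formal sum $\sum_xO_x$ is zero. If $m_0>0$, the Lanczos coefficients of $\sum_xO_x$ are those determined by the moments $m_k/m_0$.

\begin{theorem}
Make the assumptions of Theorem \ref{main} or Theorem \ref{strong}, and suppose that $\calA$ and the laws of the couplings are translation invariant. Then almost every sample has the following property. For every traceless observable $O$ with $m_0>0$, the limits \eqref{mk} exist, and the Lanczos coefficients of $\sum_xO_x$ are positive and satisfy the bounds of that theorem.
\end{theorem}

\begin{proof}
\noindent{\it Step 1}.
Traceless operators with disjoint supports are orthogonal. So $\sum_x\ip{O_x}{\calL^kO_y}$ is a finite sum. As a function of $y$, it is a bounded stationary field with finite range of dependence. By the law of large numbers, the limit \eqref{mk} exists a.s.\ and equals the limit of the expectations. By bilinearity, and since there are countably many strings, one null set serves for all $O$ and $k$.

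Let $\mu_N$ be the measure of Section \ref{prel} for $O^{(N)}/\|O^{(N)}\|_2$. Every string in $O^{(N)}$ has at most $w$ sites, so Lemma \ref{upper} holds uniformly in $N$. Hence $\mu_N$ converges, weakly and with all moments, to a symmetric measure $\mu$ with moments $m_k/m_0$. We will check the hypotheses of Theorem \ref{criterion} for $\mu$, with the same $a,B,K$ and $T$ as before.

\medskip\noindent{\it Step 2}.
Since $m_0>0$, there is a string $Q$, other than the identity, whose translates $Q_y$ satisfy $\sigma:=\sum_y\ip{Q_y}{O}\neq0$. We have $\ip{Q_x}{O^{(N)}}=\sigma$ for $(1-o(1))N^d$ sites $x$. Take a tree over $Q$ from Lemma \ref{trees}. The translates of the random variable $\xi$ in Lemma \ref{coef} are distinct products of orthogonal polynomials, so they are mutually orthogonal. Apply \eqref{coefeq} to each translate of the tree and use Bessel's inequality. For every monic real $\pi$ of degree $n$, we get
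\[
N^{-d}\,\E\|\pi(\calL)O^{(N)}\|_2^2\geq(1-o(1))\,(|\sigma|a^nn!)^2,
\]
with an extra factor $\eps^8$ on the right in the setting of Theorem \ref{strong}. Letting $N\to\infty$ shows that $\mu$ has infinite support and satisfies \eqref{prod}. Its recurrence coefficients are then the limits of those of $\mu_N$, so \eqref{up} holds as well.

\medskip\noindent{\it Step 3}.
To obtain \eqref{deriv}, it is enough to bound $|\E\ip{O^{(N)}}{\exp(iz\calL_I)O_y}|$ on the disc $|z-T|\leq K$, uniformly in $N$, $y$ and a sequence of volumes $I$.

In the planar case, use \eqref{incl} for $O_y$. The operator $\Theta_S$ is traceless and is supported in a non-random set of at most $w+\Delta^2\ell^2|S|$ sites. So at most $w(w+\Delta^2\ell^2|S|)$ translates $O_x$ contribute, and each obeys \eqref{small}. This extra factor is linear in $|S|$ and does not affect the convergence of the sum over $S$.

In the case of strong fields, note that $|\ip{O^{(N)}}{U}|\leq w$ for every basis element $U$. So the bound on the Dyson series is multiplied by at most $w$.

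In both cases \eqref{deriv} holds for $\mu_N$, with $M$ independent of $N$ for large $N$, and therefore it holds for $\mu$. Theorem \ref{criterion} now applies.
\end{proof}

\end{document}
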